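\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On distance functions of DC graphs in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pokorn\'y and Zaj\'i\v cek proved that the graph of a DC function
$\R\to\R$ has a DC distance function, and left the higher-dimensional case
open. We show that this holds for all DC mappings $\R^k\to\R^{d-k}$ if and
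only if $k=1$. In fact, every curve of finite total curvature in $\R^d$ has a
DC distance function, while for each $d\geq3$ there is a $C^1$ DC function on
$\R^{d-1}$ such that the distance from its graph is not DC near any point of
the graph. In particular, the distance function of a WDC set need not be DC.
\end{abstract}

\maketitle

\section{Introduction}

For a nonempty closed set $A\subset\R^d$, write $d_A\coloneqq\dist(\cdot,A)$.
Outside $A$ this function is always locally DC, that is, locally a difference
of two convex functions. Its behaviour at points of $A$ depends on the geometry
of $A$. It is DC if $A$ has positive reach, and it was asked in
\cite[Question~2, p.~829]{FPR} and \cite[10.4.3]{Fu} whether it is DC, and even
a DC aura, for every set in the larger class of WDC sets introduced in
\cite{PR}. The model examples of WDC sets are graphs of DC mappings, which
leads to the following problem.
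\medskip

{\bf Question.} Let $1\leq k<d$. Does the graph of every DC mapping
$f:\R^k\to\R^{d-k}$ have a DC distance function?
\medskip

Pokorn\'y and Zaj\'i\v cek \cite{PZ1} posed it for $k=d-1$. Their main theorem
\cite[Theorem~3.3]{PZ1} says that the answer is yes for $d=2$; in higher
dimensions they treated semiconcave functions $f$. Later they proved that all
planar WDC sets have DC distance functions \cite{PZ2}, and characterised the
planar sets with this property \cite{PZ3}. All three papers leave the case
$d\geq3$ open, and we know of no later progress on it.

We answer the Question for all $k$ and $d$ (Theorem~\ref{main}):
\begin{equation}\label{answer}
\text{the answer is positive if $k=1$ and negative if $k\geq2$.}
\end{equation}
Both halves are proved in a stronger form. Theorem~\ref{curves} extends the
planar theorem to all curves of finite total curvature in $\R^d$, with a bound
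which is linear in the total curvature and independent of $d$.
Theorem~\ref{counter} shows that, on a DC hypersurface in $\R^d$ with $d\geq3$,
the distance function can fail to be locally DC over an arbitrary prescribed
closed set. The gradient of $f$ in these examples can have any prescribed
modulus of continuity $\omega$ with $\omega(t)/t\to\infty$ as $t\to0+$. A
linear modulus is impossible, since it makes $f$ semiconcave.

The outline of the proof of Theorem~\ref{curves} comes from \cite{PZ1}: one
approximates by polygons, compares the distance with the ``vertical''
distance, and adds a convex correction for each vertex. For $d\geq3$ there is a
new difficulty. The distance from a line is no longer piecewise affine, and
its second derivative is unbounded near the line. We compare these second
derivatives for different edges by means of the identity \eqref{jump}.

Section~2 fixes notation and collects known facts, and Section~3 contains the
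proofs of the results above. In Section~4 we draw consequences for WDC sets and
for a stability question from \cite{PZ3}. We also prove there that a weaker
property survives in every dimension: the Hessian of the distance function of
a WDC set is a Radon measure.

\section{Preliminaries}

Closed and open balls are written $B(x,r)$ and $U(x,r)$. For $f:\R^k\to\R$, the
subgraph of $f$ is $S_f\coloneqq\{(x,z):z\leq f(x)\}$. A function on an open
convex set is \emph{DC} if it is a difference of two convex functions, and a
mapping is DC if its components are. As in \cite{PZ1}, $\D_d$ consists of
$\varnothing$ and of all nonempty closed $A\subset\R^d$ for which $d_A$ is DC.

\begin{lem}\label{known}
Let $C\subset\R^d$ be open and convex, and let $A,A'\subset\R^d$ be nonempty
and closed.
\begin{enumerate}
\item[(i)] A locally DC function on $C$ is DC. Compositions of locally DC
mappings are locally DC.
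\item[(ii)] A continuous function on $C$ whose graph is covered by finitely
many graphs of DC functions on $C$ is DC.
\item[(iii)] The function $d_A$ is locally semiconcave on $\R^d\setminus A$.
\item[(iv)] If $f:\R^{d-1}\to\R$ is semiconcave, then $\graph f\in\D_d$.
\item[(v)] If $a\in A$ and $A\cap U(a,2r)=A'\cap U(a,2r)$, then $d_A=d_{A'}$ on
$U(a,r)$.
\end{enumerate}
\end{lem}
\begin{proof}
See \cite{H} for (i), \cite[Lemma~4.8]{VZ} for (ii),
\cite[Proposition~2.2.2]{CS} for (iii) and \cite[Corollary~4.5]{PZ1} for (iv).
Assertion (v) is obvious.
\end{proof}

A \emph{string} is a finite sequence $W=(w_0,\dots,w_n)$ of distinct points
lying in this order on a line. For a function $u$ defined at these points, put
$$
V(u,W)\coloneqq\sum_{i=1}^{n-1}\left|
\frac{u(w_{i+1})-u(w_i)}{|w_{i+1}-w_i|}-
\frac{u(w_i)-u(w_{i-1})}{|w_i-w_{i-1}|}\right|.
$$
If $u$ is convex and $L$-Lipschitz, the sum telescopes and is at most $2L$.
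Hence, if $u$ is DC on $C$ and $Z\subset C$ is compact and convex, then
\begin{equation}\label{var}
\sup\{V(u,W):W\text{ is a string in }Z\}<\infty.
\end{equation}

A \emph{polygon} $P$ is a sequence of vertices $z_0,\dots,z_n\in\R^d$, where
$n\geq1$ and $z_{i-1}\neq z_i$. We also write $P$ for the union of the edges
$[z_{i-1},z_i]$, and set
$$
T_i\coloneqq\frac{z_i-z_{i-1}}{|z_i-z_{i-1}|},\qquad
\kappa_i\coloneqq|T_{i+1}-T_i|,\qquad
\kappa(P)\coloneqq\sum_{i=1}^{n-1}\kappa_i.
$$
A \emph{curve} is a nonconstant continuous mapping $\gamma:[a,b]\to\R^d$. Let
$\kappa(\gamma)$ be the supremum of $\kappa(P)$ over all inscribed polygons
$\gamma(t_0),\dots,\gamma(t_n)$, $t_0<\dots<t_n$. The total curvature of
$\gamma$ \cite{M} is defined in the same way, with the angle between $T_i$ and
$T_{i+1}$ in place of $\kappa_i$. It lies between $\kappa(\gamma)$ and
$\frac\pi2\kappa(\gamma)$.

The exterior algebra of $\R^d$ carries its Euclidean norm, so
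$|\beta\wedge w|\leq|\beta|\,|w|$ for a bivector $\beta$ and a vector $w$. If
$B$ is linear and $\vf(x)=|B(x-z)|$, then differentiation gives
\begin{equation}\label{hess}
D^2\vf(x)(v,v)=\frac{|Bv\wedge B(x-z)|^2}{|B(x-z)|^3}
\qquad\text{whenever }\vf(x)\neq0.
\end{equation}

Finally, let $\partial F(x)$ denote the Clarke generalized gradient. A DC
function $F:\R^d\to[0,\infty)$ is a \emph{DC aura} for $A\coloneqq F^{-1}(0)$ if
for each $a\in A$ there is $\ep>0$ such that $|p|>\ep$ whenever
$x\in U(a,\ep)\setminus A$ and $p\in\partial F(x)$. A set is \emph{WDC} if it
has a DC aura. For example, $|y-f(x)|$ is a DC aura for the graph of a DC
mapping $f$.

\section{Main results}

We begin with curves, for which we need a standard criterion of concavity.

\begin{lem}\label{touch}
Let $u:\R\to\R$ be Lipschitz and let $Z\subset\R$ be finite. Suppose that for
each $t\in\R$ there is a $C^2$ function $\theta\geq u$ on a neighbourhood of
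$t$ such that $\theta(t)=u(t)$ and, if $t\notin Z$, also $\theta''(t)\leq0$.
Then $u$ is concave.
\end{lem}
\begin{proof}
Suppose that $u$ is not concave on a component $J$ of $\R\setminus Z$. Then
there are $[a,b]\subset J$, an affine function $\ell$ and $\ep>0$ such that
$u(t)-\ell(t)-\ep t^2$ attains its minimum over $[a,b]$ at an interior point.
At that point $\theta''\geq2\ep$, a contradiction. So $u$ is concave on each
component. At $t\in Z$ we have $u'_-(t)\geq\theta'(t)\geq u'_+(t)$, and the
lemma follows.
\end{proof}

\begin{lem}\label{polygon}
If $P\subset\R^d$ is a polygon with $\kappa(P)\leq1$, then there is a convex
$400$-Lipschitz function $c$ on $\R^d$ such that $c-d_P$ is convex.
\end{lem}
\begin{proof}
We may assume that $d\geq3$, since we can embed $\R^d$ in a larger space and
restrict $c$ afterwards. Deleting superfluous vertices, we may also assume that
all $\kappa_i$ are positive.

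Put $e\coloneqq T_1$. As $|T_i-e|\leq1$, we have $\ip{T_i}{e}\geq1/2$. So the
numbers $s_i\coloneqq\ip{z_i}{e}$ increase, and the vectors
$u_i\coloneqq T_i/\ip{T_i}{e}$ satisfy
\begin{equation}\label{slopes}
|u_i|\leq2,\qquad |u_{i+1}-u_i|\leq6\kappa_i.
\end{equation}
The points $s_1,\dots,s_{n-1}$ divide $\R$ into consecutive closed intervals
$I_1,\dots,I_n$. Set $\Gamma(s)\coloneqq z_i+(s-s_i)u_i$ for $s\in I_i$. Then
$\Gamma$ is a $2$-Lipschitz parametrisation of $P$ with its first and last
edges prolonged to infinity.

For $1\leq i\leq n-1$, let $B_i$ be the linear mapping which fixes $T_i$ and
multiplies the vectors orthogonal to $T_i$ by $\kappa_i$. Define
\begin{gather*}
\rho_i(x)\coloneqq|x-z_i|\quad(0\leq i\leq n),\qquad
\psi_i(x)\coloneqq\kappa_i|B_i(x-z_i)|\quad(1\leq i\leq n-1),\\
p(x)\coloneqq|x-\Gamma(\ip xe)|,\qquad
q(x)\coloneqq p(x)+3\sum_{i=1}^{n-1}\kappa_i|\ip xe-s_i|.
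\end{gather*}
By \eqref{slopes}, the function
$s\mapsto-\ip{w}{\Gamma(s)}+3\sum_i\kappa_i|s-s_i|$ is convex whenever
$|w|\leq1$. Since $p(x)=\sup_{|w|\leq1}\ip{w}{x-\Gamma(\ip xe)}$, it follows
that $q$ is convex. Moreover, $q$ is $6$-Lipschitz and $\psi_i$ is
$\kappa_i$-Lipschitz. Hence
$$
c_0\coloneqq54\Big(q+\sum_{i=1}^{n-1}\kappa_i\rho_i\Big)
\qquad\text{and}\qquad
c\coloneqq c_0+3\sum_{i=1}^{n-1}\psi_i+\rho_0+\rho_n
$$
are convex, and $c$ is Lipschitz with constant $54\cdot7+3+2<400$.

It remains to prove that $u(t)\coloneqq(d_P-c)(x_0+tv)$ is concave for all
$x_0,v\in\R^d$. Let $L_i$ be the line containing the $i$th edge. We may assume
that $\ip ve\neq0$ and that $x_0+\R v$ meets no $L_i$, because such pairs
$(x_0,v)$ are dense when $d\geq3$. We apply Lemma~\ref{touch} with
$$
Z\coloneqq\{t:\ip{x_0+tv}{e}\in\{s_1,\dots,s_{n-1}\}\}.
$$
Fix $t$, put $x\coloneqq x_0+tv$ and $r\coloneqq d_P(x)>0$, and choose $y\in P$
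with $|x-y|=r$. If $t\in Z$, we obtain $\theta$ by restricting $|\cdot-y|-\ell$
to our line, where $\ell$ is an affine function supporting $c$ at $x$.

Now let $t\notin Z$. All summands of $c$ are then smooth near $x$. Write
$\vf''$ for $D^2\vf(x)(v,v)$. It suffices to find a function $\vf$, smooth near
$x$, such that
\begin{equation}\label{goal}
\vf\geq d_P\ \text{ near }x,\qquad\vf(x)=r,\qquad\vf''\leq c''.
\end{equation}
Consider the trivectors
$$
X_l\coloneqq v\wedge(x-z_l)\wedge T_l=v\wedge(x-z_{l-1})\wedge T_l,
\qquad1\leq l\leq n.
$$
The two expressions for $X_l$ give
\begin{equation}\label{jump}
X_{l+1}-X_l=v\wedge(x-z_l)\wedge(T_{l+1}-T_l).
\end{equation}
We claim that
\begin{equation}\label{edge}
r^{-3}|X_i|^2\leq c_0''\qquad\text{whenever }y\in[z_{i-1},z_i].
\end{equation}
Indeed, let $\ip xe\in I_j$, and let $\Lambda$ be the set of all $l$ with
$\min(i,j)\leq l<\max(i,j)$. For $s$ between $\ip xe$ and $\ip ye$ we have
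$|x-\Gamma(s)|\leq r+2|s-\ip ye|\leq3r$. Thus $p(x)\leq3r$, and
$\rho_l(x)\leq3r$ for $l\in\Lambda$. Near $x$ we have $p=|\pi(\cdot-z_j)|$,
where $\pi w\coloneqq w-\ip we u_j$. As $u_j$ is parallel to $T_j$, we have
$X_j=\pi v\wedge\pi(x-z_j)\wedge T_j$. So \eqref{hess} yields
$$
|X_j|^2\leq p(x)^3p''\leq27r^3q'',\qquad
|v\wedge(x-z_l)|^2\leq27r^3\rho_l''\quad(l\in\Lambda).
$$
Using \eqref{jump}, the Cauchy--Schwarz inequality and $\sum\kappa_l\leq1$, we
obtain
\begin{align*}
|X_i|^2&\leq\Big(|X_j|+\sum_{l\in\Lambda}\kappa_l|v\wedge(x-z_l)|\Big)^2\\
&\leq2|X_j|^2+2\sum_{l\in\Lambda}\kappa_l|v\wedge(x-z_l)|^2\leq r^3c_0'',
\end{align*}
which is \eqref{edge}. We now distinguish three cases.

If $y=z_0$ or $y=z_n$, then \eqref{goal} holds with $\vf=\rho_0$ or
$\vf=\rho_n$, respectively.

If $y$ is an inner point of the edge $[z_{i-1},z_i]$, take
$\vf\coloneqq d_{L_i}$, which near $x$ equals the distance from this edge. By
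\eqref{hess}, applied to the orthogonal projection onto $T_i^\perp$, we have
$\vf''=r^{-3}|X_i|^2$. So \eqref{goal} follows from \eqref{edge}.

Finally, let $y=z_i$ with $1\leq i\leq n-1$. Take $\vf\coloneqq\rho_i$ and put
$w\coloneqq x-z_i$. Since $z_i$ is a nearest point,
$\ip w{T_i}\geq0\geq\ip w{T_{i+1}}$. Hence $0\leq\ip w{T_i}\leq\kappa_ir$ and
$|B_iw|\leq\sqrt2\,\kappa_ir$. Decompose orthogonally
$$
v\wedge w=T_i\wedge a+\beta,\qquad a\in T_i^\perp,\quad
\beta\in\textstyle\bigwedge^2T_i^\perp.
$$
Then $|\beta|=|X_i|$ and
$B_iv\wedge B_iw=\kappa_iT_i\wedge a+\kappa_i^2\beta$. By \eqref{hess} and
\eqref{edge},
$$
\psi_i''\geq\frac{\kappa_i^3|a|^2}{(\sqrt2\,\kappa_ir)^3}\geq\frac{|a|^2}{3r^3},
\qquad\text{and so}\qquad
\vf''=\frac{|a|^2+|X_i|^2}{r^3}\leq3\psi_i''+c_0''\leq c''.
$$
Thus \eqref{goal} holds in all cases.
\end{proof}

\begin{thm}\label{curves}
Let $A\subset\R^d$ be the image of a curve $\gamma$ of finite total curvature.
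Then $d_A$ is DC. More precisely, there is a convex function $c$ on $\R^d$,
Lipschitz with constant $400(1+\kappa(\gamma))$, such that $c-d_A$ is convex.
\end{thm}
\begin{proof}
Let $P$ be a polygon inscribed in $\gamma$. Cut it at vertices into polygons
$P^1,\dots,P^m$ with $\kappa(P^j)\leq1$, making each successive piece as long
as possible. For $j<m$, the sum of the $\kappa_i$ over the inner vertices and
the last vertex of $P^j$ exceeds $1$. Hence $m\leq1+\kappa(\gamma)$. Let $c^j$
correspond to $P^j$ by Lemma~\ref{polygon}, with $c^j(0)=0$. Then
$c_P\coloneqq\sum_jc^j$ is convex and $400(1+\kappa(\gamma))$-Lipschitz, and
$c_P-d_P=\max_j(c_P-d_{P^j})$ is convex.

Since $\gamma$ is uniformly continuous, there are inscribed polygons $P_n$
converging to $A$ in the Hausdorff metric, and then $d_{P_n}\to d_A$. By the
Arzel\`a--Ascoli theorem, a subsequence of $(c_{P_n})$ converges locally
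uniformly. Its limit $c$ has the required properties.
\end{proof}

We turn to graphs of dimension $k\geq2$. The idea is to place many parallel
rows of bumps in a very narrow strip. Within a row the bumps are far apart, so
a small convex correction suffices in the direction of the strip. Across the
strip the second derivatives are large, but the strip is so narrow that the
correction again has a small Lipschitz constant. The rows are shifted against
each other. A point moving above the strip comes close to the bumps of all rows
in turn, and its distance from the graph oscillates rapidly.

Fix $k\geq2$ and write points of $\R^k$ as $(x,y)\in\R\times\R^{k-1}$ where
convenient. Fix also an even $C^\infty$ function $\chi:\R\to[0,1]$ which is
supported in $(-1,1)$, equals $1$ on $[-1/2,1/2]$ and is nonincreasing on
$[0,\infty)$.

\begin{lem}\label{rows}
Let $\lambda,\eta,r>0$. There are $H>0$ and $\Phi\in C^\infty(\R^k)$, with
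bounded derivatives of each order, such that
\begin{enumerate}
\item[(i)] $\Phi(x,y)=0$ for $|y|\geq r$, and $\partial_x^2\Phi\leq\eta$
everywhere;
\item[(ii)] $0\leq\Phi(x,y)\leq H-\lambda\dist(x,\Z)^2$ everywhere;
\item[(iii)] for each $j\in\Z$ there is $y_j$ with $|y_j|<r$ and
$\Phi(j,y_j)=H$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an integer $N\geq\max(4,8\lambda/\eta)$ and put
$\mu\coloneqq\frac1N\int\chi\leq2/N$. The $N$-periodic function which equals
$4\lambda(\mu-\chi)$ on $[-N/2,N/2]$ is smooth and even, and has mean zero.
It is therefore the second derivative of a smooth even $N$-periodic function
$u$ with $u(N/2)=0$. We have $u''\leq\eta$ on $\R$ and $u''\leq-2\lambda$ on
$[-1/2,1/2]$. On $[0,N/2]$ the function $u'$ is convex and vanishes at both
endpoints, so $u$ is nonincreasing there. With $H\coloneqq u(0)$ we get
$0\leq u(x)\leq H-\lambda\min(x^2,1/4)$ for $|x|\leq N/2$. Consequently
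$$
0\leq u(x)\leq H-\lambda\dist(x,\Z)^2,\qquad x\in\R.
$$
Take smooth functions $\sigma_0,\dots,\sigma_{N-1}:\R^{k-1}\to[0,1]$ with
pairwise disjoint supports in $U(0,r)$, each attaining the value $1$. Then
$\Phi(x,y)\coloneqq\sum_{j=0}^{N-1}u(x-j)\sigma_j(y)$ has the required
properties.
\end{proof}

From now on, let
\begin{equation}\label{omega}
\omega:(0,\infty)\to(0,\infty)\ \text{ be nondecreasing, with }\
\lim_{t\to0+}\omega(t)/t=\infty.
\end{equation}
We call a function $\vf\in C_c^\infty(\R^k)$ \emph{$\delta$-small} if
\begin{enumerate}
\item[(a)] $|\vf|\leq\delta$, $|\nabla\vf|\leq\delta$, and
$|\nabla\vf(p)-\nabla\vf(p')|\leq\delta\,\omega(|p-p'|)$ for $p\neq p'$;
\item[(b)] $g-\vf$ is convex for some convex $\delta$-Lipschitz function $g$ on
$\R^k$.
\end{enumerate}
The sum of a $\delta$-small and a $\delta'$-small function is
$(\delta+\delta')$-small. Suppose that functions $\vf_s$, defined for small
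$s>0$, satisfy
\begin{equation}\label{scale}
|\vf_s|\leq Ks^2,\qquad|\nabla\vf_s|\leq Ks,\qquad\|D^2\vf_s\|\leq K
\end{equation}
with $K$ independent of $s$. Then, for each $\delta>0$, (a) holds for all
sufficiently small $s$. Indeed, the gradients at two points at distance $t$
differ by at most $K\min(t,2s)$. By \eqref{omega} there is $t_0>0$ with
$Kt\leq\delta\omega(t)$ for $t\leq t_0$, and larger $t$ are covered as soon as
$2Ks\leq\delta\omega(t_0)$. To verify (b) we use the functions
$h_s(y)\coloneqq s\sqrt{s^2+|y|^2}$. In any dimension,
\begin{equation}\label{hs}
h_s\text{ is convex and $s$-Lipschitz, and }\
D^2h_s(y)\geq\tfrac13I\ \text{ for }|y|\leq s.
\end{equation}

\begin{lem}\label{perturb}
Let $f_0\in C^\infty(\R^k)$, $a\in\R^k$, $0<\delta<1$ and $M>0$. Then there are
a $\delta$-small function $\vf$ supported in $B(a,\delta)$ and a string $W$ in
$B((a,f_0(a)),\delta)$ such that $V(d_S,W)>M$, where $S\coloneqq S_{f_0+\vf}$.
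\end{lem}
\begin{proof}
Let $\ell$ be the first-order Taylor polynomial of $f_0$ at $a$. The functions
$\chi(|\cdot-a|/s)(\ell-f_0)$ are supported in $B(a,s)$ and satisfy
\eqref{scale}. They are therefore $(\delta/2)$-small for small $s$, with
$g=3Kh_s(\cdot-a)$. Adding one of them to $f_0$ does not change $f_0(a)$. So,
after halving $\delta$, we may assume that $f_0$ is affine near $a$.
Subtracting a constant, and translating and rotating $\R^k$, we may further
assume that $a=0$ and
$$
f_0(x,y)=\ip by\qquad\text{on }B(0,8l),
$$
where $b\in\R^{k-1}$ and $0<8l\leq\delta$. Put $\beta\coloneqq\sqrt{1+|b|^2}$.
The vectors $e\coloneqq(1,0,0)$ and $\nu\coloneqq(0,-b,1)/\beta$ in
$\R\times\R^{k-1}\times\R$ are orthonormal.

Choose $0<\tau<l$ with $l/(16\tau)>M$. Let $H$, $\Phi$ and $y_j$ be given by
Lemma~\ref{rows} for
$$
\lambda\coloneqq\frac\beta{2\tau},\qquad\eta\coloneqq\frac\delta{10},\qquad
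r\coloneqq\frac1{8\beta}.
$$
All these data now stay fixed. For $s=l/m$, where $m$ is a large integer, put
$$
\vf_s(x,y)\coloneqq s^2\,\chi\Big(\frac x{2l}\Big)\,
\Phi\Big(\frac xs,\frac ys\Big).
$$

We first check that $\vf_s$ is $\delta$-small for large $m$. Its support lies
in $\{|x|\leq2l,\ |y|\leq s\}\subset B(0,\delta)$. It satisfies \eqref{scale}
for some $K$ independent of $m$, which gives (a). By Lemma~\ref{rows}~(i),
$\partial_x^2\vf_s\leq\eta+O(s)\leq2\eta$ for large $m$. Hence, for
$v=(v_1,v')\in\R\times\R^{k-1}$,
$$
D^2\vf_s(v,v)\leq2\eta v_1^2+2K|v_1||v'|+K|v'|^2\leq3\eta v_1^2+K'|v'|^2,
$$
where $K'\coloneqq K+K^2/\eta$. Put
$g(x,y)\coloneqq9\eta\,h_1(x)+3K'h_s(y)$. By \eqref{hs}, both $g$ and $g-\vf_s$
are convex, and $g$ is Lipschitz with constant $9\eta+3K's$. This is at most
$\delta$ for large $m$, which gives (b).

Fix such an $m$, so large that also $s\leq\tau$ and $sH\leq1/8$. Put
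$\vf\coloneqq\vf_s$ and
$$
w(t)\coloneqq te+\Big(\tau+\frac{s^2H}\beta\Big)\nu,\qquad0\leq t\leq l.
$$
Note that $|w(t)|\leq3l$. We claim that, for integers $j$,
\begin{align}
d_S(w(js))^2&\leq\tau^2+s^2/16,&&0\leq j\leq m,\label{near}\\
d_S(w(js+s/2))^2&\geq\tau^2+s^2/8,&&0\leq j<m.\label{far}
\end{align}

To prove \eqref{near}, put $q\coloneqq(0,sy_j,s\ip b{y_j}+s^2H)$. By
Lemma~\ref{rows}~(iii), the point $p\coloneqq jse+q$ belongs to $S$. Since
$\ip q\nu=s^2H/\beta$, we have
$$
p-w(js)=(q-\ip q\nu\nu)-\tau\nu.
$$
As $|q|\leq s\beta|y_j|+s^2H\leq s/4$, \eqref{near} follows.

To prove \eqref{far}, let $t=js+s/2$ and let $p=(x,y,z)\in S$ be arbitrary. If
$|(x,y)|>8l$, then $|w(t)-p|^2>25l^2>\tau^2+s^2/8$. Otherwise put
$\varrho\coloneqq\dist(x,s\Z)\in[0,s/2]$. By Lemma~\ref{rows}~(ii),
$$
\ip p\nu\leq\frac{\vf(x,y)}\beta\leq\frac{s^2H-\lambda\varrho^2}\beta,
\qquad\text{and so}\qquad
\ip{w(t)-p}\nu\geq\tau+\frac{\varrho^2}{2\tau}.
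$$
Also $|\ip{w(t)-p}e|=|t-x|\geq s/2-\varrho$. Therefore
$$
|w(t)-p|^2\geq\tau^2+\varrho^2+(s/2-\varrho)^2\geq\tau^2+s^2/8,
$$
which proves \eqref{far}.

Since $s\leq\tau$, we have
$\sqrt{\tau^2+s^2/8}-\sqrt{\tau^2+s^2/16}\geq s^2/(64\tau)$. Let
$W\coloneqq(w(is/2))_{i=0}^{2m}$. Keeping only the $m$ terms of $V(d_S,W)$ with
odd $i$, we obtain
\[
V(d_S,W)\geq m\cdot\frac2s\cdot\frac{2s^2}{64\tau}=\frac l{16\tau}>M.\qedhere
\]
\end{proof}

\begin{thm}\label{counter}
Let $k\geq2$, let $\varnothing\neq E\subset\R^k$ be closed and let $\omega$
satisfy \eqref{omega}. Then there is a DC function $f\in C^1(\R^k)$ with the
following properties.
\begin{enumerate}
\item[(i)] $|\nabla f(p)-\nabla f(p')|\leq\omega(|p-p'|)$ for $p\neq p'$.
\item[(ii)] $|f|\leq1/10$, $|\nabla f|\leq1/10$, $f$ is $C^\infty$ on
$\R^k\setminus E$, and $f=0$ where $d_E\geq1/10$.
\item[(iii)] Let $A=\graph f$ or $A=S_f$, and let $a\in\R^k$. Then $d_A$ is DC
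on some open ball centred at $(a,f(a))$ if and only if $a\notin E$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a sequence $(a_n)$ in $E$ such that each point of $E$ is the limit of a
subsequence. Put $f_0\coloneqq0$ and $\delta_1\coloneqq1/20$. Given $f_{n-1}$
and $\delta_n$, Lemma~\ref{perturb} provides a $\delta_n$-small function
$\vf_n$ supported in $B(a_n,\delta_n)$ and a string $W_n$ in
$B((a_n,f_{n-1}(a_n)),\delta_n)$ such that $V(d_{S_{f_n}},W_n)>n$, where
$f_n\coloneqq f_{n-1}+\vf_n$. For every continuous function $\tilde f$ we have
$|d_{S_{\tilde f}}-d_{S_{f_n}}|\leq\sup|\tilde f-f_n|$. So there is $\ep_n>0$
such that
\begin{equation}\label{stable}
V(d_{S_{\tilde f}},W_n)>n\qquad\text{whenever }\sup|\tilde f-f_n|\leq\ep_n.
\end{equation}
Put $\delta_{n+1}\coloneqq\frac12\min(\delta_n,\ep_n)$ and continue.

Since $\sum\delta_n\leq1/10$, the series $f\coloneqq\sum\vf_n$ converges in
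$C^1$. It is locally finite outside $E$, and (i) and (ii) follow. Let $g_n$
correspond to $\vf_n$ by (b), with $g_n(0)=0$. Then $g\coloneqq\sum g_n$ and
$g-f=\sum(g_n-\vf_n)$ are finite and convex. Hence $f$ is DC.

At each point $d_{S_f}$ equals either $0$ or $d_{\graph f}$. By
Lemma~\ref{known}~(ii), $d_{S_f}$ is thus DC on every open ball on which
$d_{\graph f}$ is DC. So in (iii) it is enough to treat $\graph f$ when
$a\notin E$, and $S_f$ when $a\in E$.

If $a\notin E$, then $f$ agrees near $a$ with a function from
$C_c^\infty(\R^k)$, and such a function is semiconcave. By
Lemma~\ref{known}~(iv) and (v), $d_{\graph f}$ is DC near $(a,f(a))$.

If $a\in E$, then every ball centred at $(a,f(a))$ contains $W_n$ for
infinitely many $n$. Since $\sup|f-f_n|\leq2\delta_{n+1}\leq\ep_n$,
\eqref{stable} gives $V(d_{S_f},W_n)>n$ for all $n$. By \eqref{var}, $d_{S_f}$
is DC on no open ball centred at $(a,f(a))$.
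\end{proof}

For example, take $E=\R^k$ and $\omega(t)=t\log(e+1/t)$. Then $f$ is
$C^{1,\alpha}$ for all $\alpha<1$, and $d_{\graph f}$ is not DC near any point
of the graph. We can now prove \eqref{answer}.

\begin{thm}\label{main}
Let $1\leq k<d$. Then $\graph f\in\D_d$ holds for every DC mapping
$f:\R^k\to\R^{d-k}$ if and only if $k=1$.
\end{thm}
\begin{proof}
Let $k=1$ and $f=(f^1,\dots,f^{d-1})$. Take a partition $W=(t_0,\dots,t_n)$ of
a subinterval of a fixed compact interval $I$, and let $P$ be the polygon with
vertices $(t_i,f(t_i))$. Its directions are $T_i=(1,m_i)/|(1,m_i)|$, where
$m_i$ is the difference quotient of $f$ on $[t_{i-1},t_i]$. The mapping
$w\mapsto w/|w|$ is $1$-Lipschitz on $\{|w|\geq1\}$, so
$$
\kappa(P)\leq\sum_{i=1}^{n-1}|m_{i+1}-m_i|\leq\sum_{j=1}^{d-1}V(f^j,W).
$$
By \eqref{var}, the graph of $f|_I$ has finite total curvature, and so it
belongs to $\D_d$ by Theorem~\ref{curves}. Now Lemma~\ref{known}~(v) and (i)
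give $\graph f\in\D_d$.

Let $k\geq2$, and take $f$ from Theorem~\ref{counter}. The graph $A$ of the DC
mapping $(f,0,\dots,0):\R^k\to\R^{d-k}$ lies in $\R^{k+1}\times\{0\}$. The
restriction of $d_A$ to this subspace is $d_{\graph f}$, which is not DC. Hence
$A\notin\D_d$.
\end{proof}

\section{Other results}

Part (i) of the next corollary extends \cite[Proposition~4.9]{PZ1} from the
plane to $\R^d$. In part (ii), a one-dimensional Lipschitz (or DC) manifold is
a set which, near each of its points, coincides with a rotated graph of a
Lipschitz (or DC) mapping $\R\to\R^{d-1}$.

\begin{cor}
Let $d\geq2$.
\begin{enumerate}
\item[(i)] The union of a locally finite system of images of curves of finite
total curvature in $\R^d$ belongs to $\D_d$. Singletons may be included in the
system.
\item[(ii)] A closed set $A\subset\R^d$ which is a one-dimensional Lipschitz
manifold belongs to $\D_d$ if and only if it is a DC manifold.
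\end{enumerate}
\end{cor}
\begin{proof}
In (i), Theorem~\ref{curves} shows that the distance function is locally a
minimum of finitely many DC functions, so Lemma~\ref{known}~(ii) and (i) apply.
In (ii), sufficiency follows from Theorem~\ref{main} and
Lemma~\ref{known}~(i), (iii) and (v). Necessity is \cite[Remark~4.4]{PZ1},
which rests on \cite[Proposition~6.6]{PRZ}.
\end{proof}

Theorem~\ref{main} already gives a negative answer to
\cite[Question~2]{FPR} for $d\geq3$. Compactness does not help.

\begin{ex}
For each $d\geq3$ there is a compact WDC set $A\subset\R^d$ with
$A\notin\D_d$.
\end{ex}
\begin{proof}
Take $f$ from Theorem~\ref{counter} with $k=d-1$ and $E=\{0\}$, and put
$A\coloneqq S_f\cap B(0,1)$. Near $(0,f(0))$ we have $d_A=d_{S_f}$, so
$A\notin\D_d$. Let $F_1(x,z)\coloneqq z-f(x)$ and
$F_2(x,z)\coloneqq|x|^2+z^2-1$. These are $C^1$ DC functions with nonzero
gradients on their zero sets. At a common zero we have $|x|>1/10$, so $f$
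vanishes near $x$, $z=0$, and the two gradients are orthogonal. Thus, at each
point of $A$, the gradients of those $F_i$ which vanish there are linearly
independent. By continuity of the gradients, $\max(0,F_1,F_2)$ is a DC aura for
$A$.
\end{proof}

\begin{rem}
It is proved in \cite[Section~5]{PZ3} that $\D_2$ is preserved by bilipschitz
bijections of $\R^2$ which are $C^2$ or, more generally, DC. The introduction
of that paper asks whether the same holds for $d\geq3$. For DC bijections it
does not. With $f$ from Theorem~\ref{counter}, $(x,z)\mapsto(x,z+f(x))$ is a
bilipschitz DC diffeomorphism of class $C^1$ which maps a hyperplane onto a set
outside $\D_d$. This example does not decide the $C^2$ case.
\end{rem}

The second distributional derivatives of a DC function are measures. We finish
by showing that this weaker property holds for the distance functions of all
WDC sets, and in particular of all DC graphs. We use the main result of
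\cite[Section~3]{FPR}: if $F$ is a DC aura for $A\subset\R^d$ and $\ep>0$, then
the set
$$
N_\ep\coloneqq\{(a,p/|p|):a\in\partial A,\ p\in\partial F(a),\ |p|\geq\ep\}
$$
has locally finite $(d-1)$-dimensional upper Minkowski content. The change of
variables in the proof is the one familiar from Steiner formulas
(cf.~\cite{HLW}).

\begin{prop}
If $\varnothing\neq A\subset\R^d$ is WDC, then $\nabla d_A$ has locally bounded
variation on $\R^d$.
\end{prop}
\begin{proof}
By Lemma~\ref{known}~(iii), it suffices to work near a point $a\in A$. Let $F$
be a DC aura for $A$. Choose $\ep,R\in(0,1)$ such that $|p|>\ep$ whenever
$w\in U(a,4R)\setminus A$ and $p\in\partial F(w)$. Then
\begin{equation}\label{error}
F\geq\ep d_A\qquad\text{on }U(a,2R).
\end{equation}
Indeed, suppose that $F(z)<\ep d_A(z)$ for some $z\in U(a,2R)$, and let $w$
minimise $F+\ep|\cdot-z|$ on $\R^d$. Then $|w-z|<d_A(z)$, so
$w\in U(a,4R)\setminus A$. By minimality, $\partial F(w)$ meets $B(0,\ep)$,
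which is a contradiction.

Put $U\coloneqq U(a,R)$ and $U_\delta\coloneqq\{x\in U:0<d_A(x)<\delta\}$ for
$0<\delta\leq1$; note that $U_1=U\setminus A$. If $d_A$ is differentiable at
$x\in U_1$, put $r\coloneqq d_A(x)$ and $\nu\coloneqq\nabla d_A(x)$. Then
$\xi\coloneqq x-r\nu\in\partial A\cap U(a,2R)$ is the point of $A$ nearest to
$x$. By \eqref{error}, $F\geq\ep(r-|\cdot-x|)$ near $\xi$, with equality at
$\xi$. Hence $\ep\nu\in\partial F(\xi)$ and $(\xi,\nu)\in N_\ep$. So the mapping
$\Theta_\delta:x\mapsto(\xi,\nu,r/\delta)$, defined almost everywhere in
$U_\delta$, is injective and takes values in
$$
\{(\xi,\nu)\in N_\ep:\xi\in B(a,2R)\}\times[0,1].
$$
This set does not depend on $\delta$, and by the result quoted above it has
finite $d$-dimensional Hausdorff measure.

By local semiconcavity, $\nabla d_A$ is approximately differentiable almost
everywhere in $U_1$. Its approximate derivative $Q$ is symmetric and is the
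density of the absolutely continuous part of $D^2d_A$ (see
\cite[Chapter~6]{EG}). Since $|\nu|=1$, we have $Q\nu=0$. Let
$\mu_1,\dots,\mu_{d-1}$ be the eigenvalues of $Q$ on $\nu^\perp$. The
approximate Jacobian of $\Theta_\delta$ is
$$
\frac1\delta\prod_{i=1}^{d-1}\sqrt{(1-r\mu_i)^2+\mu_i^2}
\geq\frac{2^{1-d}}\delta\max(1,\|Q\|),
$$
because $r\leq1$ makes the $i$th factor at least $\max(1/2,|\mu_i|)$. The area
formula \cite[3.1.8 and 3.2.5]{Fe} now gives a constant $C$ such that
\begin{equation}\label{area}
\int_{U_\delta}\max(1,\|Q\|)\leq C\delta,\qquad0<\delta\leq1.
\end{equation}

Let $\theta_\delta$ be a smooth function vanishing near $0$, with
$0\leq\theta_\delta'\leq1$, $\theta_\delta'=1$ on $[\delta,\infty)$ and
$|\theta_\delta''|\leq2/\delta$. The functions
$u_\delta\coloneqq\theta_\delta\circ d_A$ are $1$-Lipschitz and locally
semiconcave on $\R^d$, and they tend uniformly to $d_A$ as $\delta\to0$. The
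absolutely continuous part of $D^2u_\delta$ has density
$Q_\delta=\theta_\delta'(r)Q+\theta_\delta''(r)\,\nu\otimes\nu$ on $U_1$, and
$Q_\delta=0$ on $A$. So $\int_U\|Q_\delta\|\leq3C$ by \eqref{area}. The singular
part is $-\Sigma_\delta$, where $\Sigma_\delta$ is a positive semidefinite
matrix-valued measure. For $0\leq\zeta\in C_c^\infty(U)$ we have
$$
\int\zeta\,d(\operatorname{tr}\Sigma_\delta)
=\int\zeta\operatorname{tr}Q_\delta+\int\ip{\nabla\zeta}{\nabla u_\delta},
$$
and the right-hand side is bounded independently of $\delta$. Thus the measures
$D^2u_\delta$ are uniformly bounded on each compact subset of $U$. Their
distributional limit $D^2d_A$ is therefore a Radon measure on $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} P.~Cannarsa, C.~Sinestrari, \emph{Semiconcave Functions,
Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy, \emph{Measure Theory and Fine
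Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer, New York,
1969.

\bibitem{Fu} J.~H.~G.~Fu, \emph{Integral geometric regularity}, in: Tensor
Valuations and Their Applications in Stochastic Geometry and Imaging, Lecture
Notes in Math. 2177, Springer, 2017, 261--299.

\bibitem{FPR} J.~H.~G.~Fu, D.~Pokorn\'y, J.~Rataj, \emph{Kinematic formulas for
sets defined by differences of convex functions}, Adv. Math. 311 (2017),
796--832.

\bibitem{H} P.~Hartman, \emph{On functions representable as a difference of
convex functions}, Pacific J. Math. 9 (1959), 707--713.

\bibitem{HLW} D.~Hug, G.~Last, W.~Weil, \emph{A local Steiner-type formula for
general closed sets and applications}, Math. Z. 246 (2004), 237--272.

\bibitem{M} J.~Milnor, \emph{On the total curvature of knots}, Ann. of Math. 52
(1950), 248--257.

\bibitem{PR} D.~Pokorn\'y, J.~Rataj, \emph{Normal cycles and curvature measures
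of sets with d.c. boundary}, Adv. Math. 248 (2013), 963--985.

\bibitem{PRZ} D.~Pokorn\'y, J.~Rataj, L.~Zaj\'i\v cek, \emph{On the structure
of WDC sets}, Math. Nachr. 292 (2019), 1595--1626.

\bibitem{PZ1} D.~Pokorn\'y, L.~Zaj\'i\v cek, \emph{On sets in $\R^d$ with DC
distance function}, J. Math. Anal. Appl. 482 (2020), 123536; arXiv:1904.12223.

\bibitem{PZ2} D.~Pokorn\'y, L.~Zaj\'i\v cek, \emph{Remarks on WDC sets},
Comment. Math. Univ. Carolin. 62 (2021), 81--94; arXiv:1905.12709.

\bibitem{PZ3} D.~Pokorn\'y, L.~Zaj\'i\v cek, \emph{A characterization of sets
in $\R^2$ with DC distance function}, Czechoslovak Math. J. 72 (2022), 1--38.

\bibitem{VZ} L.~Vesel\'y, L.~Zaj\'i\v cek, \emph{Delta-convex mappings between
Banach spaces and applications}, Dissertationes Math. 289 (1989).

\end{thebibliography}

\end{document}
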